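\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,width=150mm,top=25mm,bottom=25mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\Var{\operatorname{Var}}
\newcommand\Beta{\mathrm{Beta}}
\newcommand\one{\mathbf 1}
\newcommand\eps{\varepsilon}
\newcommand\gk{\varkappa}
\newcommand\cF{\mathcal F}
\newcommand\cK{\mathcal K}
\newcommand\cL{\mathcal L}
\newcommand\cT{\mathcal T}
\newcommand\dd{\,\mathrm d}
\newcommand\dto{\overset{\mathrm d}{\longrightarrow}}
\newcommand\nn{^{(n)}}
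\newcommand\step[2]{\par\smallskip\noindent\emph{Step #1. #2}}

\title[Descendants: local limit theorem and extremes]
{A local limit theorem and extreme values for the number of descendants in a preferential attachment graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X\nn$ be the number of vertices reachable from vertex $n$ in a preferential attachment graph with outdegree $m\ge2$. Janson and Lo proved that $X\nn/n^\nu$ converges in distribution to a multiple of a power of a gamma variable, for an explicit $\nu$. We prove a local limit theorem with a second-order term. It follows that the Kolmogorov distance to the limit is asymptotic to a positive constant times $n^{-\nu}$, that the same rate is an upper bound in total variation after rounding, and that every moment has a two-term expansion.

We also find the asymptotic distribution of the largest number of descendants among $i$ consecutive vertices, for every $i=i(n)$, which solves a problem of Janson and Lo. All results hold for every attachment parameter $\rho>-m$, and for uniform attachment.
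\end{abstract}

\maketitle

\section{Introduction}

In the preferential attachment graphs of Barab\'asi and Albert \cite{BA}, vertices arrive one at a time and tend to join vertices that already have large degree. We work with the sequential version of \cite{BBCS}, with every edge pointing to its older endpoint, and we include uniform attachment as the case $\rho=\infty$.

\begin{definition}\label{Dpa}
Let $m\ge2$ be an integer and let $-m<\rho\le\infty$. The graph $G_1$ has the single vertex $1$. To obtain $G_n$ from $G_{n-1}$, add vertex $n$ and then, one by one, $m$ edges from $n$ to $[n-1]:=\{1,\dots,n-1\}$. For $n=2$ they all end at $1$. For $n>2$, each endpoint is drawn with probability proportional to its present degree plus $\rho$, or uniformly if $\rho=\infty$.
\end{definition}

Let $D_n$ be the set of \emph{descendants} of $n$, that is, the vertices that can be reached from $n$ along directed paths, $n$ included. Let $X=X\nn:=|D_n|$. Following a question of Knuth, Janson \cite{J} found the limit distribution of $X\nn$ for uniform attachment. Janson and Lo \cite{JL} did the same for all finite $\rho$; see \eqref{old} below. Both papers prove convergence of all moments. Their proofs pass through tightness and subsequences, and give no rate of convergence. Janson and Lo also ask \cite[Problem 1.6]{JL} for the behaviour of $\max\{X^{(n+1)},\dots,X^{(n+i)}\}$ in both models, for fixed or growing $i$.

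More recently, Burghart \cite{Bur} found the asymptotic mean of $|D_n\cap D_{n+1}|$ for uniform attachment. This answers part of \cite[Problem 9.7]{J}; the limit distribution, also asked for there, is left open in \cite{Bur}. Optimal rates of convergence to powers of gamma variables were obtained by Pek\"oz, R\"ollin and Ross \cite{PRR} for certain P\'olya urns and related statistics, by Stein's method. We know of no earlier rate or local limit theorem for $X\nn$.

In this paper we find the exact rate of convergence, as a consequence of a local expansion, and we solve both problems just mentioned.

\subsection{Main results}
Put $d:=m-1$, $a:=m+\rho$, $\theta:=2m+\rho$, and
\begin{equation}
\chi:=\frac a\theta,\qquad \gk:=d\chi,\qquad \alpha:=1+\gk,\qquad
\nu:=\frac{\gk}{\alpha}=1-\frac1\alpha,\qquad \beta:=\frac{\alpha m}{d}>1,
\end{equation}
\begin{equation}
c_0:=\frac{\Gamma(\nu)\,\Gamma\bigl(1+\frac a{m(a+1)}\bigr)}{\Gamma\bigl(\frac a{a+1}\bigr)}
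\Bigl(\frac{a+1}\theta\Bigr)^{1/\alpha},\qquad c_*:=c_0d^{1/\alpha}.
\end{equation}
For $\rho=\infty$ we take the limits $\chi=1$ and $c_0=\pi/(m\sin(\pi/m))$. Let $\xi\in\mathrm{Gamma}(m/d,1)$. By \cite[Theorems 1.2 and 1.3]{JL} and \cite[Theorem 1.4]{J},
\begin{equation}\label{old}
n^{-\nu}X\nn\dto\zeta:=c_*\xi^{1/\alpha},\qquad\text{with all moments.}
\end{equation}
The densities of $\zeta$ and $n^\nu\zeta$ are
\[
f(z):=\frac{\alpha}{\Gamma(m/d)\,z}\Bigl(\frac z{c_*}\Bigr)^{\beta}e^{-(z/c_*)^\alpha},
\qquad f_n(x):=n^{-\nu}f(x/n^\nu).
\]

\begin{theorem}\label{Tloc}
There are real constants $b,v$ and $\delta>0$, depending only on $m$ and $\rho$, such that, uniformly over all integers $x\ge1$,
\begin{equation}\label{loc}
\P(X\nn=x)=f_n(x)-bf_n'(x)+\frac v2\bigl(xf_n(x)\bigr)''+O\Bigl(\frac{n^{-\nu-\delta}}{x}\Bigr).
\end{equation}
\end{theorem}

The constants are given by the integrals in \eqref{defb}--\eqref{defv}. For $x$ of order $n^\nu$, the terms with $b$ and $v$ are $O(n^{-2\nu})$ and the error is $O(n^{-2\nu-\delta})$.

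\begin{theorem}\label{Trate}
As $n\to\infty$, the following hold.
\begin{enumerate}
\item[(i)] The Kolmogorov distance in \eqref{old} has exact order $n^{-\nu}$:
\[
n^\nu\sup_z\bigl|\P(n^{-\nu}X\le z)-\P(\zeta\le z)\bigr|\to
\sup_{z>0}\Bigl\{\tfrac12f(z)+\bigl|bf(z)-\tfrac v2(zf(z))'\bigr|\Bigr\}\in(0,\infty).
\]
\item[(ii)] $d_{\mathrm{TV}}(X,\lceil n^\nu\zeta\rceil)=O(n^{-\nu})$, and $\sup_{x\ge1}|n^\nu\P(X=x)-f(x/n^\nu)|\to0$.
\item[(iii)] For every $p>0$ there is $\delta_p>0$ such that
\[
\E X^p=n^{p\nu}\E\zeta^p+\Bigl(bp+\frac v2p(p-1)\Bigr)n^{(p-1)\nu}\E\zeta^{p-1}
+O\bigl(n^{(p-1)\nu-\delta_p}\bigr).
\]
In particular, $\E X=n^\nu\E\zeta+b+o(1)$.
\end{enumerate}
\end{theorem}

We turn to several vertices. Let $\xi_1,\xi_2,\dots$ be independent copies of $\xi$, and let $\zeta_k:=c_*\xi_k^{1/\alpha}$.

\begin{theorem}\label{Tjoint}
Fix $i\ge1$. As $n\to\infty$, jointly for all nonempty $I\subseteq[i]$,
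\[
n^{-\nu}\Bigl|\bigcup_{j\in I}D_{n+j}\Bigr|\dto c_*\Bigl(\sum_{j\in I}\xi_j\Bigr)^{1/\alpha}.
\]
Thus $X^{(n+1)},\dots,X^{(n+i)}$ are asymptotically independent, and
\[
n^{-\nu}|D_n\cap D_{n+1}|\dto c_*\bigl(\xi_1^{1/\alpha}+\xi_2^{1/\alpha}-(\xi_1+\xi_2)^{1/\alpha}\bigr).
\]
\end{theorem}

For $1\le i\le n$, let $M_{n,i}:=\max_{n-i<k\le n}X^{(k)}$. The maximum in \cite[Problem 1.6]{JL} is $M_{n+i,i}$, so the next theorem covers every growth rate of $i$.

\begin{theorem}\label{Tmax}
As $n\to\infty$,
\begin{equation}\label{maxind}
\max_{1\le i\le n}\ \sup_x\Bigl|\P(M_{n,i}\le x)-\P\Bigl(\max_{n-i<k\le n}k^\nu\zeta_k\le x\Bigr)\Bigr|\to0.
\end{equation}
If $i=i(n)\to\infty$ and $i_*:=\sum_{j=0}^{i-1}n^{-\gk j/n}$, then for every real $z$,
\begin{equation}\label{gumbel}
\P\Bigl(\Bigl(\frac{M_{n,i}}{c_*n^\nu}\Bigr)^{\alpha}
\le\log i_*+\frac1d\log\log i_*-\log\Gamma\Bigl(\frac md\Bigr)+z\Bigr)\to e^{-e^{-z}}.
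\end{equation}
Moreover, $\limsup_{n\to\infty}X\nn/(n^\nu(\log n)^{1-\nu})=c_*$ almost surely.
\end{theorem}

\begin{remark}
We have $i_*\sim i$ if $i=o(n/\log n)$, and $i_*\sim n/(\gk\log n)$ if $i\gg n/\log n$. For $m=2$ and $\rho=0$, the largest number of descendants in the whole graph therefore satisfies
\[
\P\bigl((M_{n,n}/(c_*n^{1/3}))^{3/2}\le\log(2n)+z\bigr)\to e^{-e^{-z}}.
\]
\end{remark}

\begin{remark}\label{Runif}
For uniform attachment with $m=2$ we find $b=v=-\frac12$ in Appendix~\ref{App}. Hence $\E X\nn=\frac38\pi^{3/2}\sqrt n-\frac12+o(1)$ in this case.
\end{remark}

We use the Markov chain of \cite{J,JL} and the solution of its limiting differential equation found there (Sections~\ref{Surn} and~\ref{Sprel}). The proof of Theorem~\ref{Tloc} then has two parts. In Section~\ref{Shigh} we show that the distribution of $X$ is smooth on scales only slightly smaller than $X$ itself. In Sections~\ref{Slow} and~\ref{Searly} we expand $\E(X+1/d)^s$ to two terms for moderate imaginary $s$. The parts are combined in Section~\ref{Sdesc}. Theorems~\ref{Tjoint} and~\ref{Tmax} are proved in Section~\ref{Smax}, which relies only on Sections~\ref{Surn}--\ref{Sbasic}. We do not treat the variant with self-loops in \cite{JL}, and the following is also left open.

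\begin{problem}
Find the full range of $x$ in which $\P(X\nn=x)\sim f_n(x)$.
\end{problem}

\subsection{Notation}
Positive constants $c$ and $C$ may change between occurrences. They may depend on $m$, $\rho$ and other fixed parameters, except that in exponents such as $C\eps$ and $C\delta_1$ they depend on $m$ and $\rho$ only. We write $A\asymp B$ if $c\le A/B\le C$, and $x\wedge y:=\min(x,y)$.

In Sections~\ref{Sbasic}--\ref{Slow} the large parameter is a number $L$. A quantity is \emph{negligible} if it is $O(L^{-A})$ for every $A$. An event holds \emph{with very high probability} (w.v.h.p.) if its complement has negligible probability. We write $O^*(B)$ for a quantity that is $O(L^{\eps'}B)$ for every $\eps'>0$. From Section~\ref{Searly} on, these terms refer to $n$; there $L$ lies between two positive powers of $n$, so the meanings agree.

We use Burkholder's inequality \cite[Theorem 21.1]{Burk} in the following form: for martingale differences $\Delta_j$ and $p\ge2$,
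\begin{equation}\label{burk}
\E\Bigl|\sum_j\Delta_j\Bigr|^p\le C_p\E\Bigl(\sum_j\E[\Delta_j^2\mid\text{past}]\Bigr)^{p/2}+C_p\sum_j\E|\Delta_j|^p .
\end{equation}

\section{P\'olya urn representation}\label{Surn}

Let $B_1:=1$, and let $B_k\in\Beta(a,\theta k-2m-a)$, $k\ge2$, be independent. For $\rho=\infty$, let $B_k:=1/k$; the next theorem is then immediate.

\begin{theorem}[{\cite[Theorem 2.1]{BBCS}; see \cite[Section 2]{JL} for $\rho<0$}]\label{Turn}
The graph $G_n$ can be generated as follows. Given $(B_k)$, the edges are independent. An edge from $k$ visits $k-1,k-2,\dots$ in turn, and ends at a visited vertex $l$ with probability $B_l$.
\end{theorem}

As in \cite{J,JL}, let $Y_k$ be the number of edges from $D_n\cap(k,n]$ to $[k]$, let $Z_k$ be the number of them that end at $k$, and let $J_k:=\one[Z_k\ge1]$. Then $Y_{n-1}=m$, $X=1+\sum_{k<n}J_k$, and
\begin{equation}\label{chain}
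Z_k\mid(Y_k,B_k)\in\mathrm{Bin}(Y_k,B_k),\qquad Y_{k-1}=Y_k+V_k,\qquad V_k:=mJ_k-Z_k\quad(k\ge2).
\end{equation}
Note that $Y_k\ge m$ for $k\ge1$, that $V_k\le d$, and that $|V_k|\le mZ_k$.

Until Section~\ref{Smax} we do not condition on $(B_k)$. Since the $B_k$ are independent, $(Y_k)$ is a Markov chain, run with $k$ decreasing, with respect to $\cF_k:=\sigma(Z_l:l>k)$. We write $\P_{K,y}$ and $\E_{K,y}$ for the chain with the \emph{start} $Y_K=y$, and we put
\[
R:=\sum_{k\le K}J_k .
\]
Under $\P_{K,y}$, this is the number of vertices of $G_K$ reached from $y$ edges entering $[K]$. In particular, $R$ is stochastically increasing in $y$. For any process $(A_k)$ we write $\Delta A_k:=A_{k-1}-A_k$.

\section{Preliminaries}\label{Sprel}

Throughout, $w:=y/k$. For $\rho<\infty$ define
\[
\phi(w):=\Bigl(1+\frac w\theta\Bigr)^{-a},\quad
g(w):=\frac{\theta}{a+1}\Bigl(\Bigl(1+\frac w\theta\Bigr)^{a+1}-1\Bigr),\quad
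\psi(x):=1-\Bigl(1+\frac{a+1}\theta x\Bigr)^{-\frac a{a+1}},
\]
and for $\rho=\infty$ let $\phi(w):=e^{-w}$, $g(w):=e^w-1$ and $\psi(x):=x/(1+x)$. Let $h(w):=m(1-\phi(w))-\chi w$. In both cases,
\begin{equation}\label{ids}
g'=1/\phi,\qquad \psi\circ g=1-\phi,\qquad w+h=\alpha g\phi,\qquad \int_0^\infty\psi(u^{-\alpha})\dd u=c_0 .
\end{equation}
The first three identities are direct, using $\alpha=m(a+1)/\theta$. The last is the beta integral evaluated in \cite[Section 10.5]{JL}; for $\rho=\infty$ it is $\int_0^\infty(1+u^m)^{-1}\dd u$.

\subsection{The transition probabilities}
The formula for beta moments gives, for integers $p\ge1$,
\begin{equation}\label{Bmom}
\E B_k^p=|\phi^{(p)}(0)|k^{-p}+O(k^{-p-1}),\qquad \E B_k=\chi k^{-1}+\chi'k^{-2}+O(k^{-3}),
\end{equation}
where $\chi':=2m\chi/\theta$ (zero if $\rho=\infty$). Given $Y_k=y$, the $p$th factorial moment of $Z_k$ is $y(y-1)\cdots(y-p+1)\E B_k^p$. Hence $\E[Z_k^p\mid Y_k=y]$ is a polynomial in $y$, and for complex $|y|\ge1$,
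\begin{equation}\label{Zmom}
\E[Z_k^p\mid Y_k=y]=O(|w|+|w|^p).
\end{equation}
Also $\P(Z_k=0\mid Y_k=y)=q_k(y):=\E(1-B_k)^y$, which is analytic for $\Re y>0$. Put
\[
\phi_1(w):=-\frac{a(4m+a+1)}{2\theta(\theta+w)}\,w\phi(w)
\qquad\bigl(\phi_1(w):=-\tfrac12w\phi(w)\text{ if }\rho=\infty\bigr).
\]

\begin{lemma}\label{Lq}
For large $k$ and $|\arg y|\le\pi/4$,
\[
|q_k(y)-\phi(w)|\le Ck^{-1}(|w|\wedge1)|\phi(w)|^{1/2},\qquad
q_k(y)=\phi(w)+\phi_1(w)k^{-1}+O(k^{-2}).
\]
In particular, $\E[V_k\mid Y_k=y]=h(w)+O(|w|/k)$.
\end{lemma}

\begin{proof}
For $\rho=\infty$, use $q_k(y)=\exp(-w-w/(2k)+O(|w|/k^2))$. For $\rho<\infty$, Stirling's series gives $\Gamma(x-2m-a)/\Gamma(x-2m)=x^{-a}e^{\epsilon(x)}$ for large $\Re x$, where
\[
\epsilon(x)=\frac{a(4m+a+1)}{2x}+O(|x|^{-2}),\qquad \epsilon'(x)=O(|x|^{-2}).
\]
The beta integral gives $q_k(y)=\phi(w)\exp(\epsilon(\theta k+y)-\epsilon(\theta k))$, and both estimates follow. The last claim uses also \eqref{Bmom}.
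\end{proof}

\subsection{The deterministic approximation}
Let $\cL:=-\partial_k+h(w)\partial_y$, and define
\begin{equation}\label{muF}
\mu(k,y):=c_0k\,g(w)^{1/\alpha},\qquad F(k,y):=k\Phi(w),\qquad
\Phi(w):=\int_0^1\psi\bigl(g(w)u^{-\alpha}\bigr)\dd u .
\end{equation}
The level curves of $\mu$ are the limiting trajectories of $Y_k$ found in \cite{J,JL}. Along such a curve, $\mu$ is the total number of descendants and $F$ is the number of them in $[k]$. Indeed,
\begin{equation}\label{Fint}
F(k,y)=\int_0^k\psi\Bigl(\Bigl(\frac{\mu(k,y)}{c_0u}\Bigr)^{\alpha}\Bigr)\dd u,
\qquad\text{so}\qquad 0\le F\le k\wedge\mu .
\end{equation}

\begin{lemma}\label{LF}
\begin{enumerate}
\item[(i)] $\cL\mu=0$ and $\cL F=\phi(w)-1$.
\item[(ii)] $\Phi(w)=c_0g(w)^{1/\alpha}-w/d+r(w)$, where $r$ is analytic near $0$ and $r(w)=O(w^2)$.
\item[(iii)] The functions $\log g$ and $\Phi$ are analytic in a sector $|\arg w|<c_1$, and there $|\Phi(w)-1|\le C|\phi(w)|$.
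\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\cL w=(w+h)/k$. By \eqref{ids}, $\cL\log\mu=-1/k+g'(w+h)/(\alpha gk)=0$. Then \eqref{Fint} gives $\cL F=-\psi(g(w))=\phi(w)-1$.

(ii) By \eqref{ids}, $\Phi(w)=c_0g(w)^{1/\alpha}-\int_1^\infty\psi(g(w)u^{-\alpha})\dd u$. The integral is analytic near $w=0$. Since $\psi'(0)=\chi$, it equals $\chi w/\gk+O(w^2)=w/d+O(w^2)$.

(iii) If $\rho<\infty$, then $g(w)=w\int_0^1(1+tw/\theta)^a\dd t$ has positive real part in a narrow sector. There $|1-\psi(gu^{-\alpha})|\le C|1-\psi(g)|=C|\phi|$ for $0<u\le1$. If $\rho=\infty$, the same argument applies for $|w|\le2$. For $|w|\ge2$ we use $\log g=w+\log(1-e^{-w})$ and $1-\psi(gu^{-m})=u^m/(u^m+e^w-1)$.
\end{proof}

\section{Basic analysis}\label{Sbasic}

Fix $\eps>0$. For a start $(K,y_0)$, put $L:=\mu(K,y_0)$. We call the start \emph{admissible} if
\begin{equation}\label{adm}
y_0\le K\qquad\text{and}\qquad L^\eps\le y_0\le L^{1-\eps}.
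\end{equation}
In Sections~\ref{Sbasic}--\ref{Slow} we work under $\P_{K,y_0}$, and all estimates are uniform over admissible starts as $L\to\infty$.

Let $\bar w(u):=g^{-1}((c_0u)^{-\alpha})$, $\bar w_k:=\bar w(k/L)$ and $\bar y_k:=k\bar w_k$. Thus $\mu(k,\bar y_k)=L$ and $\bar y_K=y_0$. Let $\ell_k:=k\wedge\bar y_k$. The formulas for $g$ give
\begin{equation}\label{curve}
\begin{aligned}
&\bar w_k\asymp(L/k)^\alpha,&&\ell_k\asymp\bar y_k\asymp L(L/k)^\gk,&&k\ge L,\\
&\phi(\bar w_k)\asymp(k/L)^{m\chi},\qquad&&\ell_k\asymp k,&&k\le L .
\end{aligned}
\end{equation}
In particular, $cL^{1+\eps/\gk}\le K\le CL^{1/\nu}$, and for $p>0$,
\begin{equation}\label{sums}
\sum_{k<l\le K}l^{-1}\ell_l^{-p}\le C(y_0^{-p}+k^{-p}).
\end{equation}
We follow the chain down to $k_0:=\lceil L^{\eps_0}\rceil$, where $\eps_0:=m\chi/(4+4m\chi)<\frac14$, by means of
\begin{equation}
\mu_k:=\mu(k,Y_k),\qquad\eta_k:=\log(\mu_k/L),\qquad H_k:=\sum_{k<l\le K}J_l+F(k,Y_k).
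\end{equation}
The state $y$ at level $k$ is recovered from $\eta$ by $y=k\bar w(ke^{-\eta}/L)$. By the explicit form of $g^{-1}$, this function is analytic in a fixed disc $|\eta|\le c_2$, and equals $\bar y_k(1+O(|\eta|))$ there, uniformly in $k$. We take $c_2$ small, and call a state \emph{regular} if $|\eta|\le c_2$. The relations \eqref{curve} hold also for regular states.

\subsection{One step}

\begin{lemma}\label{Lstep}
Let $k_0<k\le K$, and condition on a regular state with $\eta_k=\eta$. Let $r,j\ge0$ be fixed integers with $p:=r+j\ge1$.
\begin{enumerate}
\item[(i)] $\E|\Delta\eta_k|^p+\E|\Delta H_k/(k\wedge L)|^p=O^*(k^{-1}\ell_k^{1-p})$.
\item[(ii)] For each $A$ there is a function $M_{r,j}$, analytic in the disc $|\eta|\le c_2$, such that
\[
\E\Bigl[(\Delta\eta_k)^r\Bigl(\frac{\Delta H_k}{k\wedge L}\Bigr)^j\Bigr]=M_{r,j}(\eta)+O(L^{-A}),
\qquad \sup|M_{r,j}|=O^*\bigl(k^{-1}\ell_k^{-\max(p-1,1)}\bigr).
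\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Psi$ be $\log\mu$ or $F/(k\wedge L)$, with the denominator regarded as a constant. By Lemma~\ref{LF} and \eqref{curve}, $\Psi$ is analytic and $O(\log L)$ in a polydisc $|k'-k|<c'k$, $|y'-\bar y_k|<c'\bar y_k$. If $c_2$ is small, our states lie well inside this polydisc, where Cauchy's estimates give $\partial_k^i\partial_y^l\Psi=O^*(k^{-i}\bar y_k^{-l})$.

Replace $\Psi(k-1,y+V_k)-\Psi(k,y)$ by its Taylor polynomial of a high degree $P$. This expresses each of $\Delta\eta_k$ and $\Delta H_k/(k\wedge L)$ as a polynomial without constant term in
\begin{equation}\label{three}
1/k,\qquad J_k/\ell_k,\qquad Z_k/\bar y_k,
\end{equation}
whose coefficients are analytic in $\eta$ and $O^*(1)$. The error is $O^*(\Sigma^{P+1})$, where $\Sigma$ is the sum of the quantities \eqref{three}. The error bound holds also when $|V_k|>c'\bar y_k/4$: then $\Sigma\ge c$, and every term is $O^*(1)$ because $m\le y+V_k\le y+d$.

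By \eqref{Zmom}, Lemma~\ref{Lq} and $J_kZ_k=Z_k$, a monomial of degree $p\ge1$ in \eqref{three} has an expectation that is analytic in $\eta$ and is $O(k^{-1}\ell_k^{1-p})$. This proves (i). Since $\ell_k\ge L^c$, it also proves (ii) for $p\ge2$, on taking $P$ large.

For $p=1$ it remains to consider the linear terms. Their expectation is $(-\partial_k+\E V_k\,\partial_y)\Psi$, with $\E J_k/(k\wedge L)$ added in the case of $H$. By Lemma~\ref{LF}(i), this vanishes if $\E V_k$ and $\E J_k$ are replaced by $h(w)$ and $1-\phi(w)$. By Lemma~\ref{Lq}, the replacement costs $O^*(k^{-2})$, also for complex $\eta$.
\end{proof}

\subsection{Concentration}

\begin{lemma}\label{Lconc}
W.v.h.p., for all $k_0\le k\le K$,
\[
\eta_k=O^*(y_0^{-1/2}+k^{-1/2}),\qquad H_k-H_K=O^*(Ly_0^{-1/2}),\qquad R-H_K=O^*(Ly_0^{-1/2}).
\]
Moreover, $H_K=L-y_0/d+O(y_0^2/K)$.
\end{lemma}

\begin{proof}
Stop the processes at the first irregular state. By Lemma~\ref{Lstep} and \eqref{sums}, the total drift of $\eta$ down to level $k$ is $O^*(y_0^{-1}+k^{-1})$. For $p\ge2$, the conditional $p$th absolute moments of its increments sum to $O^*(y_0^{1-p}+k^{1-p})$. For $H$, the corresponding bounds are $O^*(L/y_0)$ and $O^*(L^py_0^{1-p})$.

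Apply \eqref{burk} with large $p$, then Markov's inequality and a union bound over $k$. This gives the first two estimates for the stopped processes. The first is $o(1)$, so w.v.h.p.\ no stopping occurs. The third follows since $|R-H_{k_0}|\le k_0\le L^{1/2}$. The last claim is Lemma~\ref{LF}(ii).
\end{proof}

From now on, auxiliary processes are tacitly stopped at the first irregular state. This alters them only on a negligible event, and makes them bounded by powers of $L$. Negligible events may therefore be ignored in expectations.

\subsection{The oldest vertices}

\begin{lemma}\label{Lbottom}
\begin{enumerate}
\item[(i)] If $(k_0,y)$ is regular, then $\E_{k_0,y}R=F(k_0,y)+O(L^{-c})$.
\item[(ii)] For each integer $p\ge1$, $\E_{k_0,y}(k_0-R)^p$ extends to an analytic function of $y$ in $\Re y>0$, bounded by $k_0^p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Given $(B_l)$, an entering edge ends at $i\in[2,k_0]$ with probability $B_i\prod_{i<l\le k_0}(1-B_l)$. We claim that this is stochastically at least $B_{k_0}$. For $\rho=\infty$ they are equal. Otherwise, let $t:=\theta l-2m$. Then $1-B_{l+1}\in\Beta(t+m,a)$ is stochastically larger than $\Beta(t,\theta)$, and the product of independent $\Beta(a,t-a)$ and $\Beta(t,\theta)$ variables has the law of $B_{l+1}$. The claim follows by induction.

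Vertex $1$ is always reached, so $0\le\E_{k_0,y}(k_0-R)\le k_0q_{k_0}(y)$. The proof of Lemma~\ref{Lq} shows that $q_{k_0}(y)\le C\phi(w)$. By Lemma~\ref{LF}(iii), also $|k_0-F|\le Ck_0\phi(w)$. Finally, $k_0\phi(w)=O(L^{-3m\chi/4})$ by \eqref{curve}.

(ii) Given $(B_l)$ and $G_{k_0}$, let $\pi(i_1,\dots,i_p)$ be the probability that one entering edge reaches none of $i_1,\dots,i_p$. Then $\E_{k_0,y}(k_0-R)^p=\sum_{i_1,\dots,i_p\le k_0}\E[\pi(i_1,\dots,i_p)^y]$.
\end{proof}

\section{The final part: high frequencies}\label{Shigh}

\begin{theorem}\label{Thigh}
For admissible starts, $\E e^{itR}$ is negligible, uniformly for $L^{\eps-1}y_0^{1/2}\le|t|\le\pi$.
\end{theorem}

\begin{proof}
Let $\omega:=(\eps\wedge\eps_0)/10$.

\step1{The range $|t|\ge L^{-1/2+\omega/4}$.}
We extract independent Bernoulli variables, a classical device for local limit theorems; see \cite{DM}. Given the whole path $(Y_k)$, the variables $Z_k$ are independent, and $V_k=0$ means that $Z_k\in\{0,m\}$. Let $L\le k\le2L$ and let the state be regular. Then $Y_k\asymp k$. Since $kB_k$ converges in distribution to a positive variable, $Z_k=0$ and $Z_k=m$ both have conditional probability at least $c$. By Lemma~\ref{Lconc} and Azuma's inequality, w.v.h.p.\ $V_k=0$ for at least $cL$ such $k$. For such paths, $|\E[e^{itR}\mid(Y_k)]|\le e^{-ct^2L}$, which is negligible.

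\step2{A reduction.}
Let now $|t|<L^{-1/2+\omega/4}$. Then $y_1:=t^2L^{2-\omega}$ lies between $y_0L^\eps$ and $L^{1-\omega/2}$. Run the chain to the largest $k$ with $\bar y_k\ge y_1$, and restart it there. W.v.h.p.\ $Y_k\asymp y_1$ and $\mu_k\sim L$. The new start is admissible with $\omega/4$ in place of $\eps$. Thus we may assume that
\begin{equation}\label{reduce}
t^2L^2/y_0\asymp L^\omega,\qquad L^{10\omega}\le y_0\le L^{1-\omega/4}.
\end{equation}
Put $\lambda:=L^{-2\omega}$. By Lemma~\ref{Lconc}, w.v.h.p.\ $|\eta_k|\le\lambda^2$ for all $k\ge k_0$. Define
\[
\sigma_k:=t(k\wedge L),\qquad u_k:=\frac{\sigma_k^2}{k\ell_k},\qquad u_k':=\frac1{\lambda^2k\ell_k}.
\]
By \eqref{curve}, \eqref{sums} and \eqref{reduce}, with $k$ ranging over $(k_0,K]$,
\begin{equation}\label{ubounds}
\frac{|\sigma_k|+\lambda^{-1}}{\ell_k}=O(L^{-4\omega}),\qquad
\sum_ku_k=O(L^\omega),\qquad\sum_ku_k'=O(L^{-6\omega}).
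\end{equation}

\step3{A recursion for polynomials.}
For a power series $p(\eta)=\sum_r p_r\eta^r$, let $\|p\|:=\sum_r|p_r|\lambda^r$. This norm is submultiplicative. If $M$ is analytic in $|\eta|\le c_2$, then
\[
\|M\|\le C\sup|M|,\qquad\|M-M(0)\|\le C\lambda\sup|M| .
\]
Fix a large integer $P$. Deleting the terms of degree at least $P$ from $p$ does not increase $\|p\|$, and changes $p(\eta)$ by at most $\lambda^P\|p\|$ when $|\eta|\le\lambda^2$.

Let $p$ be a polynomial of degree less than $P$, so that $\|p^{(r)}\|\le C\lambda^{-r}\|p\|$. Let $|\eta|\le\lambda^2$. By Taylor's formula, Lemma~\ref{Lstep} with a large $A$, and \eqref{ubounds},
\begin{equation}\label{transfer}
\E\bigl[e^{it\Delta H_k}p(\eta_{k-1})\mid\eta_k=\eta\bigr]
=\sum_{r,j<P}\frac{p^{(r)}(\eta)}{r!}\frac{(i\sigma_k)^j}{j!}M_{r,j}(\eta)+O(\lambda^P\|p\|),
\end{equation}
where $M_{0,0}:=1$. Let $T_kp$ be the sum in \eqref{transfer}, truncated to degree less than $P$. Then \eqref{transfer} holds with $T_kp(\eta)$ in place of the sum.

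We estimate $\|T_kp\|$. A term with $(r,j)\ne(0,0),(0,2)$ has norm
\[
O^*\bigl(\lambda^{-r}|\sigma_k|^jk^{-1}\ell_k^{-\max(r+j-1,1)}\bigr)\|p\|
=O^*\bigl(u_k'+\sqrt{u_ku_k'}+L^{-4\omega}u_k\bigr)\|p\| .
\]
Let $s_k^2:=\E[(\Delta H_k)^2\mid Y_k=\lfloor\bar y_k\rfloor]$. This state has $|\eta|\le\lambda$. Hence $\|\sigma_k^2M_{0,2}-t^2s_k^2\|=O^*(\lambda u_k)$, and $t^2s_k^2=O^*(u_k)=o(1)$. By \eqref{ubounds} and the Cauchy--Schwarz inequality,
\begin{equation}\label{contract}
\|T_kp\|\le\bigl(1-\tfrac12t^2s_k^2+\epsilon_k\bigr)\|p\|,
\qquad\text{with }\epsilon_k\ge0\text{ and }\sum_k\epsilon_k=O^*(L^{-\omega}).
\end{equation}

For $K/2\le k\le K$ we have $\bar w_k\to0$. The event $Z_k=1$ then has probability at least $c\bar w_k$, and on it $\Delta H_k\sim dL/(\alpha\bar y_k)$ by Lemma~\ref{LF}(ii). Thus $s_k^2\ge cL^2/(Ky_0)$ for these $k$, and
\begin{equation}\label{damp}
\sum_kt^2s_k^2\ge cL^\omega .
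\end{equation}

\step4{Conclusion.}
We have $|t|k_0\le L^{-1/8}\le\lambda$. Expand the last exponential in
\[
\E_{k_0,y}e^{it(R-F(k_0,y))}=e^{it(k_0-F(k_0,y))}\,\E_{k_0,y}e^{-it(k_0-R)}
\]
to order $P$, and use Lemma~\ref{Lbottom}(ii). Up to $O(\lambda^P)$, the result is a bounded analytic function of $\eta$. For $|\eta|\le\lambda^2$ it therefore equals $p_{k_0}(\eta)+O(\lambda^P)$, where $p_{k_0}$ is a polynomial of degree less than $P$ with $\|p_{k_0}\|\le C$.

Define $p_k:=T_kp_{k-1}$ for $k_0<k\le K$. By \eqref{contract} and \eqref{damp}, all $\|p_k\|\le C$, and $\|p_K\|\le Ce^{-cL^\omega}$. By \eqref{transfer},
\[
\E\bigl[e^{itH_{k-1}}p_{k-1}(\eta_{k-1})\bigr]=\E\bigl[e^{itH_k}p_k(\eta_k)\bigr]+O(\lambda^P).
\]
Summing over $k$ gives $\E e^{itR}=e^{itH_K}p_K(0)+O(K\lambda^P)$. Since $K\le CL^{1/\nu}$ and $P$ is arbitrary, the theorem follows.
\end{proof}

\section{The final part: low frequencies}\label{Slow}

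\subsection{The constants}
For $w>0$, let $\tilde Z$ have the generating function $\E z^{\tilde Z}=\phi(w(1-z))$; it is negative binomial or Poisson. Let $\tilde J:=\one[\tilde Z\ge1]$ and $\tilde V:=m\tilde J-\tilde Z$. Define
\begin{align}
e_1(w)&:=-\phi_1(w)\bigl(1+m\Phi'(w)\bigr)-\chi'w\Phi'(w)+\tfrac12\Phi''(w)\E(\tilde V+w)^2,\label{e1}\\
e_2(w)&:=\Var\bigl(\tilde J+\Phi'(w)\tilde V\bigr).\label{e2}
\end{align}
By Lemma~\ref{LF}(iii) and Cauchy's estimates, for $w\ge1$, $j\ge1$ and $|w'-w|\le cw$,
\begin{equation}\label{Phider}
w^j|\Phi^{(j)}(w')|\le C\phi(w)^{1/2}.
\end{equation}
Hence $e_1=O(\phi^{1/2})$ and $e_2=O(1)$ as $w\to\infty$.

Now let $w=\bar w(u)$ with $u\to\infty$. Then $c_0g(w)^{1/\alpha}=1/u$ and $1/w=(c_0u)^\alpha+O(1)$. Lemma~\ref{LF}(ii) gives
\[
\Phi'(w)=\frac1{\alpha uw}-\frac1d+O\Bigl(\frac1u\Bigr),\qquad
\Phi''(w)=-\frac{\gk}{\alpha^2uw^2}+O\Bigl(\frac1{uw}\Bigr).
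\]
We have $\E\tilde V=O(w)$ and $\E\tilde V^2=d^2\chi w+O(w^2)$. Also $\tilde J-\tilde V/d=(\tilde Z-\tilde J)/d$ vanishes unless $\tilde Z\ge2$, and $\E[\tilde Z^2;\tilde Z\ge2]=O(w^2)$. It follows that
\[
e_1(w)=-\frac{d^2\chi\gk}{2\alpha^2uw}+O(u^{-1}),\qquad e_2(w)=\frac{d^2\chi}{\alpha^2u^2w}+O(u^{-2}).
\]
Integrating, we find real constants $\tilde b$ and $v$ such that, as $U\to\infty$,
\begin{align}
\int_0^Ue_1(\bar w(u))\frac{\dd u}u&=\tilde b-\frac{d\gk}{2\alpha^2}\cdot\frac1{U\bar w(U)}+O(U^{-1}),
\qquad b:=\tilde b-\frac1d,\label{defb}\\
\int_0^Ue_2(\bar w(u))\dd u&=v+\frac d{\alpha^2}\cdot\frac1{U\bar w(U)}+O(U^{-1}).\label{defv}
\end{align}
These formulas define $b$ and $v$. The integrals converge at $0$ by \eqref{curve}.

\subsection{The mean and variance}

\begin{lemma}\label{Lmv}
Let $\delta_1>0$ be sufficiently small, and suppose that $K\asymp L^{1+\delta_1}$. Then $\Xi:=R-H_K$ satisfies
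\[
\E\Xi=\tilde b-\frac{d\gk}{2\alpha^2}\frac L{y_0}+O(L^{-c}),\qquad
\E\Xi^2=vL+\frac d{\alpha^2}\frac{L^2}{y_0}+O(L^{1-c}),\qquad \E|\Xi|^3=O(L^{2-c}).
\]
\end{lemma}

\begin{proof}
Here $y_0\asymp L^{1-\gk\delta_1}$, so the third estimate follows from Lemma~\ref{Lconc}. For the others, Taylor's formula gives, with $w=Y_k/k$ and an intermediate point $w'$,
\begin{equation}\label{dH}
\begin{aligned}
\Delta H_k&=J_k+(k-1)\Phi\Bigl(w+\frac{V_k+w}{k-1}\Bigr)-k\Phi(w)\\
&=\bigl\{J_k-\Phi(w)+\Phi'(w)(V_k+w)\bigr\}+\frac{\Phi''(w')}{2(k-1)}(V_k+w)^2 .
\end{aligned}
\end{equation}
At a regular state, $|w'-w|\le cw$ w.v.h.p., by \eqref{Zmom}. By Lemma~\ref{LF}(i), the conditional mean of the expression in braces is
\begin{equation}\label{dHmean}
-\bigl(q_k(Y_k)-\phi(w)\bigr)\bigl(1+m\Phi'(w)\bigr)-\bigl(Y_k\E B_k-\chi w\bigr)\Phi'(w).
\end{equation}

First let $k_0<k\le L^{1-\delta_1}$. By Lemma~\ref{Lq} and \eqref{Phider}, $\E[\Delta H_k\mid\cF_k]=O(\phi(w)^{1/2}/k)$. By Lemma~\ref{Lstep}, $\E[(\Delta H_k)^2\mid\cF_k]=O^*(1)$. These sum to $O(L^{-c})$ and $O(L^{1-c})$, by \eqref{curve}. Likewise, the range $u\le L^{-\delta_1}$ contributes $O(L^{-c})$ to \eqref{defb} and \eqref{defv}.

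Next let $L^{1-\delta_1}<k\le K$. Then $w$, $1/w$, and the first three derivatives of $\Phi$ are $O(L^{C\delta_1})$, and so are $e_1,e_2$ and their derivatives. By \eqref{Bmom} and Lemma~\ref{Lq}, the moments of order at most two of $(J_k,Z_k)$ and $(\tilde J,\tilde Z)$ differ by $O(L^{C\delta_1}/k)$. Expanding \eqref{dH} one order further and using \eqref{dHmean}, we obtain
\[
\E[\Delta H_k\mid\cF_k]=e_1(w)/k+O(L^{-2+C\delta_1}),\qquad
\E[(\Delta H_k)^2\mid\cF_k]=e_2(w)+O(L^{-1+C\delta_1}).
\]
By Lemma~\ref{Lconc}, w.v.h.p.\ $e_j(w)=e_j(\bar w_k)+O(L^{-1/2+C\delta_1})$. We sum over $k$ and compare with the integrals \eqref{defb}--\eqref{defv} for $U=K/L$, noting that $1/(U\bar w(U))=L/y_0$. This shows that $\sum_k\E\Delta H_k$ and $\sum_k\E(\Delta H_k)^2$ have the expansions claimed for $\E\Xi$ and $\E\Xi^2$.

Finally, $\Xi=\sum_k\Delta H_k+(R-H_{k_0})$. The first claim now follows from Lemma~\ref{Lbottom}(i). For the second, let $\Xi'$ be the martingale part of $\sum_k\Delta H_k$. The drifts have absolute sum $O(L^{C\delta_1})$, and $|R-H_{k_0}|\le k_0$. Hence $\Xi-\Xi'=O(L^{1/4})$ and $\E(\Xi')^2=\sum_k\E(\Delta H_k)^2+O(L^{C\delta_1})$. The Cauchy--Schwarz inequality gives $\E\Xi^2=\E(\Xi')^2+O(L^{3/4+C\delta_1})$.
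\end{proof}

\subsection{A Mellin transform}
Define
\begin{equation}\label{gamma}
\gamma_s(y):=\frac{\Gamma(y/d+s/\alpha)}{\Gamma(y/d)}\Bigl(\frac yd\Bigr)^{-s/\alpha},\qquad
Q(s):=\tilde bs+\frac v2s(s-1),\qquad S:=1+|s| .
\end{equation}
Ratios of gamma functions give the familiar martingales of Yule processes. Here the factor $\gamma_s$ accounts exactly for the fluctuations that occur while $Y_k$ is small. If $\Re s\in\{0,-1\}$ and $y\ge m$, then $|\gamma_s(y)|\le\gamma_{\Re s}(y)\le C$. If moreover $S^2\le y$, Stirling's series gives
\begin{equation}\label{gammaexp}
\gamma_s(y)=1+\frac{d}{2\alpha^2y}\bigl(s(s-1)-\gk s\bigr)+O(S^4/y^2).
\end{equation}

\begin{theorem}\label{Tlow}
For admissible starts with $y_0\le L^{1/3}$, and imaginary $s$ with $S\le y_0^{1/4}$,
\[
\E(R+y_0/d)^s=L^s\gamma_s(y_0)+Q(s)L^{s-1}+O(S^4L^{-1-c}).
\]
\end{theorem}

\begin{proof}
Let $K_1:=\lfloor L^{1+\delta_1}\rfloor$, with $\delta_1$ as in Lemma~\ref{Lmv} and so small that $K_1<K$. Let $w_1:=\bar w_{K_1}\asymp L^{-\alpha\delta_1}$. For $K_1\le k\le K$ and $z\in\{s,s-1\}$, define
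\[
\Pi_k(z):=\mu_k^z\gamma_z(Y_k),\qquad\Theta_k:=H_k+y_0/d-\mu_k .
\]
In Steps 1 and 2 we condition on a regular state $Y_k=y$ with $k>K_1$, so that $w=O(w_1)$.

\step1{$\Pi_k(z)$ is almost a martingale.}
Write $\Pi_k(z)=d^{z/\alpha}\Gamma_z(Y_k)e^{z\Lambda(k,Y_k)}$, where
\[
\Gamma_z(y):=\frac{\Gamma(y/d+z/\alpha)}{\Gamma(y/d)},\qquad
\Lambda:=\log\mu-\frac{\log y}\alpha=\log c_0+\nu\log k+\frac1\alpha\log\frac{g(w)}w .
\]
The first and second partial derivatives of $\Lambda$ are $O(1/k)$ and $O(1/k^2)$. By \eqref{Zmom}, w.v.h.p.\ $|V_k|\le y^{1/4}$, and then
\[
\frac{\Gamma_z(y+V_k)}{\Gamma_z(y)}=1+\frac{zV_k}{\alpha y}+O\Bigl(\frac{S^2Z_k^2}{y^2}\one[Z_k\ge2]\Bigr).
\]
Indeed, there is no error if $Z_k\le1$, since then $V_k\in\{0,d\}$. Otherwise we use $(\log\Gamma_z)'(y)=z/(\alpha y)+O(S^2/y^2)$. Since $\E[Z_k^2;Z_k\ge2]=O(w^2)$ and $\E Z_k^2=O(w)$, we get
\[
\Pi_{k-1}(z)/\Pi_k(z)=1+z(-\partial_k+V_k\partial_y)\log\mu+\text{remainder},
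\]
where the remainder has absolute mean $O(S^2/k^2)$. By Lemmas~\ref{Lq} and~\ref{LF}(i), the middle term has mean $O(S/k^2)$. Also, the ratio is $1+O(SZ_k/y+S/k)$ w.v.h.p. Hence
\begin{equation}\label{dPi}
\bigl|\E[\Delta\Pi_k(z)\mid\cF_k]\bigr|\le\frac{CS^2L^{\Re z}}{k^2},\qquad
\E\bigl[|\Delta\Pi_k(z)|^2\mid\cF_k\bigr]\le\frac{CS^2L^{2\Re z}}{k\bar y_k}.
\end{equation}
In particular,
\begin{equation}\label{EPi}
\E\Pi_{K_1}(s)=L^s\gamma_s(y_0)+O(S^2/K_1).
\end{equation}

\step2{$\Theta_k$ is small.}
By Lemma~\ref{LF}(ii), $\Delta\Theta_k$ is the sum of $(Z_k-J_k)/d$ and the increment of $kr(Y_k/k)$. The latter equals
\[
-r(w)+r'(w)(V_k+w)+O\bigl((V_k+w)^2/k\bigr).
\]
If we omit the error term and replace $\E J_k$ and $\E Z_k$ by $1-\phi(w)$ and $\chi w$, the mean of $\Delta\Theta_k$ becomes $1-\phi+\cL(F-\mu)=0$. Using Lemma~\ref{Lq} and $\E(Z_k-J_k)^2\le\E Z_k(Z_k-1)$, we conclude that
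\begin{equation}\label{dTheta}
\bigl|\E[\Delta\Theta_k\mid\cF_k]\bigr|\le C\bar w_k/k,\qquad\E[(\Delta\Theta_k)^2\mid\cF_k]\le C\bar w_k^2 .
\end{equation}
Also $\Theta_K=O(y_0^2/K)=O(L^{-1/3})$. Thus $\E\Theta_k^2\le CK_1w_1^2\le CLw_1$ for $k\ge K_1$.

The increment of $\Pi_k(s-1)\Theta_k$ is $\Theta\,\Delta\Pi+\Pi\,\Delta\Theta+\Delta\Pi\,\Delta\Theta$. By \eqref{dPi}, \eqref{dTheta} and the Cauchy--Schwarz inequality for the last product,
\begin{equation}\label{EPiTheta}
\begin{aligned}
\bigl|\E[\Pi_{K_1}(s-1)\Theta_{K_1}]\bigr|
&\le\frac CL\Bigl(L^{-1/3}+\sum_{K_1<k\le K}\Bigl(\frac{S^2L^{1/2}}{k^2}+\frac{\bar w_k}k+\frac{S\bar w_k^{1/2}}k\Bigr)\Bigr)\\
&=O(S^2L^{-1-c}).
\end{aligned}
\end{equation}

\step3{Conclusion.}
Write $\mu,Y,\Theta,\Pi$ for the values at $K_1$, and let $\Xi:=R-H_{K_1}$. Then $R+y_0/d=\mu+\Theta+\Xi$, and w.v.h.p.\ $\Theta$ and $\Xi$ are $o(L)$. Hence
\[
(R+y_0/d)^s=\mu^s\Bigl(1+\frac{s\Xi}\mu+\frac{s(s-1)\Xi^2}{2\mu^2}\Bigr)+s\mu^{s-1}\Theta
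+O\Bigl(S^2\frac{\Theta^2+|\Theta\Xi|}{L^2}+S^3\frac{|\Xi|^3}{L^3}\Bigr).
\]
Apply Lemma~\ref{Lmv} conditionally on $\cF_{K_1}$, with $\mu$ and $Y\asymp K_1w_1$ in place of $L$ and $y_0$. It gives $\E\Xi^2=O(L^2/(K_1w_1))$, so $\E|\Theta\Xi|=O(Lw_1^{1/2})$. The error term therefore has mean $O(S^3L^{-1-c})$.

By Lemma~\ref{Lmv} and \eqref{gammaexp}, the first term has conditional mean
\[
\Pi(s)+Q(s)\mu^{s-1}+O(S^4L^{-1-c}).
\]
Here $\mu^{s-1}=L^{s-1}+O^*(SL^{-1}y_0^{-1/2})$ w.v.h.p., by Lemma~\ref{Lconc}. In the second term we may replace $\mu^{s-1}$ by $\Pi(s-1)$, at a cost of $O(S^3L^{-1/2}/(K_1w_1))=O(S^3L^{-1-c})$ in the mean. The result now follows from \eqref{EPi} and \eqref{EPiTheta}.
\end{proof}

\section{The early part and a Yule process}\label{Searly}

We return to the start $Y_{n-1}=m$. The first steps of the chain are close to those of a Yule process, as shown in \cite{J,JL}. We need a version of this with an error smaller than $n^{-\nu}$. Let
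\[
\tilde X:=X+1/d,\qquad
\hat f_n(s):=\E(n^\nu\zeta)^s=(c_*n^\nu)^s\,\frac{\Gamma(m/d+s/\alpha)}{\Gamma(m/d)}.
\]

\begin{theorem}\label{Tmellin}
There is $\delta>0$ such that $\P(X\le n^\delta)=O(n^{-\nu-\delta})$ and, for imaginary $s$ with $S\le n^\delta$,
\[
\E\tilde X^s=\hat f_n(s)+Q(s)\hat f_n(s-1)+O(S^4n^{-\nu-\delta}).
\]
\end{theorem}

\begin{proof}
Fix $\nu'$ with $\nu<\nu'<1\wedge m\chi$, and then $c_3>0$ with $\nu'(1-c_3)>\nu$. Let $N:=\lfloor n^\eps\rfloor$ with $\eps$ small, and let $m_j:=m+dj$.

\step1{A coupling.}
Let $n=v_0>v_1>\cdots$ be the elements of $D_n$. Let $\mathcal A$ be the event that $v_N$ exists, $v_N\ge2$, and $Z_{v_1}=\dots=Z_{v_N}=1$. Suppose that $Y_{l'-1}=y$. If $y^2\le l<l'$, the probability that the next descendant is $l$, with $Z_l=1$, is by \eqref{Bmom}
\[
y\E\bigl[B_l(1-B_l)^{y-1}\bigr]\prod_{l<k<l'}q_k(y)
=\frac{\chi y}l\Bigl(\frac l{l'}\Bigr)^{\chi y}\bigl(1+O(y^2/l)\bigr).
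\]
Let $U_j$ be independent and uniform on $(0,1)$, and put $x_0:=n$ and $x_{j+1}:=x_jU_j^{1/(\chi m_j)}$. Given $x_j$, the density of $x_{j+1}$ at $x<x_j$ is $\chi m_jx^{-1}(x/x_j)^{\chi m_j}$. Therefore, for integers $n>l_1>\dots>l_N\ge n^{c_3}$,
\begin{equation}\label{couple}
\P(\mathcal A,\ v_j=l_j\text{ for }1\le j\le N)
=\P(\lfloor x_j\rfloor=l_j\text{ for }1\le j\le N)\bigl(1+O(N^3/l_N)\bigr).
\end{equation}

The variable $\mathcal B:=(x_N/n)^\gk$ is a product of independent $\Beta(m/d+j,1)$ variables, $0\le j<N$. Thus $\mathcal B\in\Beta(m/d,N)$, and $\E\mathcal B^{-p}=O(N^p)$ for $0<p<m/d$. Since $\nu'/\gk<m/d$,
\begin{equation}\label{xN}
\E x_N^{-\nu'}=O(n^{-\nu'+C\eps}).
\end{equation}
Moreover, $\P(x_j-x_{j+1}<1\mid x_j)\le1\wedge(CN/x_j)$. Together with \eqref{couple} and \eqref{xN}, this gives a coupling in which the event
\[
\mathcal E:=\mathcal A\cap\{v_N=\lfloor x_N\rfloor\ge n^{c_3}\}
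\]
fails with probability $O(n^{-\nu'(1-c_3)+C\eps})$. This is $O(n^{-\nu-c})$ for small $\eps$. We may take the chain below $v_N$ to be conditionally independent of $(x_j)$, given its past.

\step2{The transform.}
On $\mathcal E$ the chain restarts from $(K,y_0):=(v_N-1,m_N)$, and
\[
\tilde X=1+N+R+1/d=R+y_0/d .
\]
Let $\hat L:=c_0x_N^\nu m_N^{1/\alpha}=c_0n^\nu(m_N\mathcal B)^{1/\alpha}$. On $\mathcal E$ we have $L=\hat L(1+O(N/x_N))$ and $cn^{c_3\nu}\le L\le Cn$. For small $\eps$, the start thus satisfies the conditions of Theorem~\ref{Tlow}, with $\eps/2$ in \eqref{adm}. The bound on $\P(X\le n^\delta)$ now follows from Lemma~\ref{Lconc}.

The moments of $\mathcal B$ give
\begin{equation}\label{exact}
\E\bigl[\hat L^z\gamma_z(m_N)\bigr]=\hat f_n(z)\quad(\Re z>-\beta),\qquad
\E\hat L^{-p}=O(n^{-p\nu})\quad(0<p<\beta).
\end{equation}
By Theorem~\ref{Tlow} and \eqref{gammaexp}, on $\mathcal E$ the conditional mean of $\tilde X^s$ is
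\[
\hat L^s\gamma_s(m_N)+Q(s)\hat L^{s-1}\gamma_{s-1}(m_N)+O\bigl(SN/x_N+S^4n^{-c}/\hat L\bigr).
\]
By \eqref{xN} and \eqref{exact}, the error has expectation $O(S^4n^{-\nu-c})$ over $\mathcal E$. The complement of $\mathcal E$ contributes $O(n^{-\nu-c})$ to the means of $\tilde X^s$ and $\hat L^s\gamma_s(m_N)$. The same holds for $\hat L^{s-1}\gamma_{s-1}(m_N)$, by H\"older's inequality with an exponent $p\in(1,\beta)$. The theorem follows from \eqref{exact}.
\end{proof}

\section{The number of descendants}\label{Sdesc}

We use repeatedly that, for $j\ge0$ and $z>0$,
\begin{equation}\label{fder}
|f_n^{(j)}(z)|\le C_jz^{-1-j}(z/n^\nu)^\beta e^{-c(z/n^\nu)^\alpha}.
\end{equation}
Let $\tilde f_n:=f_n-\tilde bf_n'+\frac v2(zf_n)''$. Since $\beta>1$, integration by parts gives, for imaginary $s$,
\begin{equation}\label{ftilde}
\int_0^\infty z^s\tilde f_n(z)\dd z=\hat f_n(s)+Q(s)\hat f_n(s-1).
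\end{equation}

\begin{proof}[Proof of Theorem~\ref{Tloc}]
Let $\delta$ be as in Theorem~\ref{Tmellin}, with $\delta<\nu(\beta-1)$. If $x\le n^{\delta/2}$, then $\P(X=x)$ and the main terms of \eqref{loc} are all $O(n^{-\nu-c}/x)$, provided that $\delta$ is small. The same holds for $x>n$, by \eqref{fder}. So let $n^{\delta/2}<x\le n$, and put $\tilde x:=x+1/d$.

Let $T:=n^\eps$ with $\eps:=\nu\delta/20$, and fix an integer $r>4/\eps$. Choose a smooth function $\cK$ supported in $(-1,1)$, with $\int\cK=1$ and $\int u^j\cK(u)\dd u=0$ for $1\le j<r$. Put
\[
\cK_x(z):=\frac T{\tilde x}\,\cK\bigl(T\log(z/\tilde x)\bigr).
\]
For any smooth function $\varrho$, Taylor's formula gives
\begin{equation}\label{kernel}
\int\cK_x\varrho=\int\cK(u)e^{u/T}\varrho(\tilde xe^{u/T})\dd u
=\varrho(\tilde x)+O\Bigl(\sup_{|u|\le1}\bigl|\partial_u^r\bigl(e^{u/T}\varrho(\tilde xe^{u/T})\bigr)\bigr|\Bigr).
\end{equation}

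\step1{Smoothing.}
We show that
\begin{equation}\label{smooth}
\P(X=x)=\E\cK_x(\tilde X)+O(n^{-2}).
\end{equation}
Let $K$ be the largest $k\ge1$ with $Y_k\ge T^{1/2}$, or $0$ if there is none. For $k>K$ we have $\E[J_k\mid\cF_k]\le CT^{1/2}/k$. So w.v.h.p.\ at most $T$ descendants lie above $K$. If also $K<T^{4/\nu}$, then $X<x/4$, and neither side of \eqref{smooth} gets a contribution.

Otherwise, condition on the chain down to $K$. The start $(K,Y_K)$ has $Y_K\le T^{1/2}+d$ and $cT^4\le L\le Cn$, so it is admissible with parameter $\eps/8$. By Lemma~\ref{Lconc}, w.v.h.p.\ $X\sim L$, so we may assume that $L/4\le x\le4L$. By Theorem~\ref{Thigh} and Fourier inversion, the conditional probability of $\tilde X=z$, for $z\in\mathbb Z+1/d$, differs negligibly from
\[
\varrho(z):=\frac1{2\pi}\int_{|t|\le T^{1/2}/L}e^{-itz}\,\E[e^{it\tilde X}\mid\cF_K]\dd t .
\]
This function satisfies $|\varrho^{(j)}|\le(T^{1/2}/L)^{j+1}$. Hence $(\cK_x\varrho)^{(j)}=O((T/x)^{j+2})$ for every $j$, where $T/x\le n^{-c}$. By Poisson summation, $\sum_{z\in\mathbb Z+1/d}\cK_x(z)\varrho(z)$ differs negligibly from $\int\cK_x\varrho$. By \eqref{kernel}, this integral is $\varrho(\tilde x)+O(T^{-r/2})$. This proves \eqref{smooth}.

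\step2{Inversion.}
With $\hat\cK(t):=\int e^{-itu}\cK(u)\dd u$, we have
\[
\cK_x(z)=\frac1{2\pi\tilde x}\int_{-\infty}^\infty\hat\cK(\tau/T)(z/\tilde x)^{i\tau}\dd\tau .
\]
The range $1+|\tau|>n^\delta$ contributes negligibly, because $\hat\cK$ decays faster than any power. By Theorem~\ref{Tmellin} and \eqref{ftilde},
\[
\E\cK_x(\tilde X)=\int\cK_x\tilde f_n+O(T^5n^{-\nu-\delta}/x),
\]
and $T^5\le n^{\delta/4}$. By \eqref{kernel} and \eqref{fder}, $\int\cK_x\tilde f_n=\tilde f_n(\tilde x)+O(T^{-r}/x)$. Finally, \eqref{fder} and $b=\tilde b-1/d$ give
\[
\tilde f_n(x+1/d)=f_n(x)-bf_n'(x)+\tfrac v2(xf_n(x))''+O\bigl(n^{-\nu(\beta\wedge2)}/x\bigr).
\]
This proves \eqref{loc}, with a smaller $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Trate}]
Let $f_{n,1}:=-bf_n'+\frac v2(xf_n)''$, and let $p\ge0$. By the midpoint rule and \eqref{fder}, uniformly in integers $j\ge0$,
\begin{equation}\label{midpoint}
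\sum_{x=1}^jx^p(f_n+f_{n,1})(x)=\int_0^{j+1/2}x^p(f_n+f_{n,1})(x)\dd x+O\bigl(n^{-\nu\beta}+n^{(p-2)\nu}\log n\bigr).
\end{equation}
The errors in \eqref{loc} sum to $O(n^{-\nu-\delta}\log n)$ over $x\le n$, and the main terms are negligible beyond $n$.

(i) Take $p=0$ in \eqref{midpoint}. The functions $f$ and $(zf)'$ are bounded and uniformly continuous, and vanish at $0$. Therefore, uniformly in real $x\ge0$,
\[
\P(X\le x)-\P(n^\nu\zeta\le x)=\bigl(\lfloor x\rfloor+\tfrac12-x-b\bigr)f_n(x)+\tfrac v2(xf_n(x))'+o(n^{-\nu}).
\]
The claim follows, since $\lfloor x\rfloor+\frac12-x$ runs through $(-\frac12,\frac12]$ on each unit interval.

(ii) By \eqref{fder}, $\int|f_n'|+\sum_{x\ge1}|f_{n,1}(x)|=O(n^{-\nu})$ and $\sup_{x\ge1}|f_{n,1}(x)|=o(n^{-\nu})$. Both claims follow from \eqref{loc}.

(iii) By the moment convergence in \eqref{old}, the values $X>n^{\nu+\eps}$ contribute negligibly to $\E X^p$, for any $\eps>0$. For smaller $x$, the errors in \eqref{loc} contribute $O(n^{(p-1)\nu-\delta+p\eps})$. Take $\eps<\delta/p$, use \eqref{midpoint}, and integrate by parts.
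\end{proof}

\section{Several vertices}\label{Smax}

In this section, $K:=\lfloor n^{1-\eps}\rfloor$ with $\eps>0$ small, and $n/2<k\le n$. For $K<l\le n$, let $\omega_l$ list the endpoints of the edges from $l$, with all endpoints in $[K]$ replaced by one common symbol. Let $\cT_k$ consist of the vertices $D_k\cap(K,n]$ and their outgoing edges. Let $Y^{(k)}$ be the number of these edges that enter $[K]$. Both are found by reading $\omega_l$ for $l\in\cT_k$ only.

Let $\bar G(u):=\P(\xi>u)$. Since $m/d>1$,
\begin{equation}\label{Gtail}
0\le-\bar G'\le\bar G,\qquad\text{and}\qquad\bar G(u)\sim u^{1/d}e^{-u}/\Gamma(m/d)\quad(u\to\infty).
\end{equation}

\subsection{An embedding in a Yule process}
Let $\tau_l:=-\log(1-B_l)$. These variables are independent, with $\E\tau_l=\chi/l+O(l^{-2})$ and $\E\tau_l^p=O(l^{-p})$. By \eqref{burk}, w.v.h.p.
\begin{equation}\label{good}
\tau_l\le n^{2\eps-1}\quad\text{and}\quad\Bigl|\sum_{K<j<l}\tau_j-\chi\log\frac lK\Bigr|\le n^{-1/3},\qquad K<l\le n.
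\end{equation}
We write $\P_B$ and $\E_B$ for conditioning on a sequence $(B_l)_{l>K}$ that satisfies \eqref{good}. The estimates are uniform over such sequences. Under $\P_B$ the $\omega_l$ are independent.

Consider a Yule process that starts with $m$ particles, each of which splits into $m$ particles at rate $1$. Its split times form a mixed Poisson process \cite{Ken}: there is $\xi\in\mathrm{Gamma}(m/d,1)$ such that, given $\xi$, they are Poisson with mean function $\xi(e^{dt}-1)$. (By Bayes' formula, this mixed process has intensity $m+dj$ after $j$ points.) The particle that splits is chosen uniformly, independently of the times.

Run the process through consecutive time intervals, called \emph{cells}, of lengths $\tau_{k-1},\dots,\tau_{K+1}$. Let $\tilde\cT$ be the resulting family tree without its times, and let $\tilde Y$ be the final number of particles.

\begin{lemma}\label{LYule}
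Under $\P_B$ there is a coupling with $|\cT_k|\le\tilde Y$ and $Y^{(k)}\le\tilde Y$ such that the following hold.
\begin{enumerate}
\item[(i)] W.v.h.p., $\tilde Y=d(k/K)^\gk(\xi+O(n^{-c}))$ and $\tilde Y\le n^{\gk\eps}\log^3n\le n^{m\eps}$.
\item[(ii)] Condition on $\tilde\cT$, with $\tilde Y\le n^{m\eps}$. With probability $1-O(n^{-1+C\eps})$, $\cT_k$ is a tree isomorphic to $\tilde\cT$, and $Y^{(k)}=\tilde Y$. For any set $A\not\ni k$ with $|A|\le n^{m\eps}$, and $j=1,2$, the probability that $|\cT_k\cap A|\ge j$ is $O(n^{-j+C\eps})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Represent the unfinished edges of $\cT_k$ by marked particles, initially all $m$. A marked particle splits during cell $l$ with probability $B_l$, and then its edge ends at $l$. If some marked particle splits in the cell, we mark, at the end of the cell, $m$ descendants of the first one to do so. Marked particles that did not split keep their marks, and all other particles are unmarked. This is the construction of Theorem~\ref{Turn}. Every vertex of $\cT_k\setminus\{k\}$ is a cell containing a split. If no cell contains two splits, then $\cT_k$ is isomorphic to $\tilde\cT$.

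Part (i) follows from \eqref{good}, the bound $\xi\le\log^2n$ (which holds w.v.h.p.) and Poisson tail bounds. For (ii), let $t$ be the total time. Given $\tilde\cT$, the unordered split times are independent, with density proportional to $e^{ds}$ on $[0,t]$. This density is bounded. Thus each of the at most $n^{m\eps}$ splits falls in a given cell with probability $O(n^{2\eps-1})$, and union bounds give (ii).
\end{proof}

\begin{lemma}\label{Lcross}
Let $I\subseteq(n/2,n]$ have bounded size, and let $Y^{(I)}$ be the number of edges of $\bigcup_{k\in I}\cT_k$ that enter $[K]$. Then, w.v.h.p.,
\[
\Bigl|\bigcup_{k\in I}D_k\Bigr|=c_0K^\nu(Y^{(I)})^{1/\alpha}+O(n^{\nu-c}).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{LYule}, we may assume that $y:=Y^{(I)}=O^*(n^{\gk\eps})$, and that the union has $O(n^{m\eps})$ vertices above $K$. Given $(\omega_l)$, the number of its vertices in $[K]$ is distributed as $R$ under $\P_{K,y}$.

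If $y\ge y_1:=\lceil n^{\gk\eps/2}\rceil$, the start is admissible, with $L=c_0K^\nu y^{1/\alpha}(1+O(y/K))=O^*(n^\nu)$. Lemma~\ref{Lconc} then gives the result. If $y<y_1$, monotonicity in $y$ shows that w.v.h.p.\ both $R$ and $K^\nu y^{1/\alpha}$ are $O(K^\nu y_1^{1/\alpha})=O(n^{\nu-c})$.
\end{proof}

Combining these lemmas with \eqref{Gtail}, we obtain, uniformly for $0\le u\le A\log n$ with $A$ fixed,
\begin{align}
\P_B\bigl(Y^{(k)}>du(k/K)^\gk\bigr)&=(1+O(n^{-c}))\,\bar G(u),\label{Ytail}\\
\P\bigl(X\nn>c_*n^\nu u^{1/\alpha}\bigr)&=(1+O(n^{-c}))\,\bar G(u).\label{Xtail}
\end{align}
The estimate \eqref{Ytail} holds also for $\tilde Y$.

\subsection{Short windows}

\begin{lemma}\label{Lshort}
Let $i\le n^{1/4}$. There is a coupling with independent copies $\xi_k$ of $\xi$ such that, with probability $1-o(1)$, the sets $\cT_k$, $n-i<k\le n$, are disjoint and $Y^{(k)}=d(n/K)^\gk(\xi_k+O(n^{-c}))$ for all these $k$.
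\end{lemma}

\begin{proof}
Under $\P_B$, take independent copies of the $\cT_k$, each with its own Yule process. By Lemma~\ref{LYule}, the copies have the stated properties with probability $1-O(i^2n^{-1+C\eps})=1-o(1)$. Since the $\omega_l$ are independent, every outcome with disjoint vertex sets has the same probability for the true $\cT_k$ as for the copies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tjoint}]
If the $\cT_k$ are disjoint, then $Y^{(I)}=\sum_{k\in I}Y^{(k)}$. Apply Lemmas~\ref{Lcross} and~\ref{Lshort} with $n+i$ in place of $n$, noting that $c_0K^\nu(d(n/K)^\gk)^{1/\alpha}=c_*n^\nu$. The last claim follows by inclusion--exclusion.
\end{proof}

\subsection{Long windows}
In a long window some of the $\cT_k$ do meet. The next proof shows that the exceptionally large ones rarely do.

\begin{lemma}\label{Llong}
Fix $0<\vartheta<1/2$, and let $\eps$ be sufficiently small in terms of $\vartheta$. Let $\frac15\log n\le u\le2\log n$ and $y:=du(n/K)^\gk$. Let $I\subseteq(n/2,n]$, and suppose that $\sum_{k\in I}\bar G(u(n/k)^\gk)\to\lambda<\infty$. Then
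\[
\limsup_{n\to\infty}\Bigl|\P\Bigl(\max_{k\in I}Y^{(k)}\le y\Bigr)-e^{-\lambda}\Bigr|\le4m\vartheta\lambda .
\]
\end{lemma}

\begin{proof}
\step1{Truncation.}
Let $\iota_k$ be the indicator of the following event: $Y^{(k)}>y$; $\cT_k$ is a tree with at most $n^{m\eps}$ vertices; and none of its $m$ branches at the root contains more than $(1-\vartheta)y$ of the edges entering $[K]$.

By \eqref{Gtail} and \eqref{Ytail}, given $\tilde Y>y$ we have $\tilde Y\le(1+\vartheta)y$ with probability $1-o(1)$. The branch sizes of $\tilde\cT$ evolve as a P\'olya urn. So, given a large $\tilde Y$, the proportion of particles in one branch is asymptotically $\Beta(1/d,1)$, and it exceeds $1-2\vartheta$ with probability at most $2\vartheta+o(1)$. By Lemma~\ref{LYule}(ii),
\begin{equation}\label{trunc}
(1-2m\vartheta-o(1))\P_B(Y^{(k)}>y)\le p_k:=\E_B\iota_k\le\P_B(Y^{(k)}>y).
\end{equation}
Let $W:=\sum_{k\in I}\iota_k$ and $\lambda':=\sum_{k\in I}p_k$. By \eqref{Ytail} and \eqref{trunc}, it suffices to show that $\P_B(W=0)-e^{-\lambda'}\to0$.

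\step2{The Stein--Chen method.}
There is a function $\mathfrak g$, with increments bounded by $1$, such that $\lambda'\mathfrak g(j+1)-j\mathfrak g(j)=\one[j=0]-e^{-\lambda'}$ for $j\ge0$; see \cite[Lemma 1.1.1]{BHJ}. Let $\omega^k$ be obtained from $\omega$ by resampling $\omega_l$ for all $l\in\cT_k$. Then $\omega^k$ has the law of $\omega$ and is independent of $\cT_k$. We write $\cT_l^k,\iota_l^k,W^k$ for the objects defined from $\omega^k$. Thus
\[
|\P_B(W=0)-e^{-\lambda'}|=\Bigl|\sum_k\E_B\bigl[\iota_k(\mathfrak g(W^k+1)-\mathfrak g(W))\bigr]\Bigr|
\le\sum_k\E_B\bigl[\iota_k|W^k+1-W|\bigr].
\]
If either $\cT_l$ or $\cT_l^k$ avoids $\cT_k$, then $\cT_l=\cT_l^k$. The last sum is therefore at most
\begin{equation}\label{stein}
\sum_kp_k^2+\sum_{k\ne l}\E_B\bigl[\iota_k\iota_l^k;\ \cT_k\cap\cT_l^k\ne\emptyset\bigr]
+\sum_{k\ne l}\E_B\bigl[\iota_k\iota_l;\ \cT_k\cap\cT_l\ne\emptyset\bigr].
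\end{equation}
The first sum is $o(1)$.

\step3{Overlaps.}
By Lemma~\ref{LYule}(i), $\P_B(\tilde Y\ge\vartheta y)=O(n^{-\vartheta/6})$. For $A$ as in Lemma~\ref{LYule}(ii), it follows that
\begin{equation}\label{overlap}
\P_B\bigl(\cT_k\cap A\ne\emptyset,\ Y^{(k)}\ge\vartheta y\bigr)+\P_B\bigl(|\cT_k\cap A|\ge2\bigr)
=O\bigl(n^{-1-\vartheta/6+C\eps}\bigr).
\end{equation}
In the second sum of \eqref{stein} the two trees are independent. Condition on the one with the smaller root, and apply \eqref{overlap} to the other. The sum is then seen to be $O(\lambda'n^{-\vartheta/6+C\eps})$.

In the third sum we may assume by symmetry that $l<k$. Suppose that $\iota_k=\iota_l=1$ and that the trees meet. Consider the part of $\cT_k$ that is reached from $k$ without passing through $\cT_l$. This part, including its edges into $\cT_l$, is also present in $\cT_k^l$. There are two cases.

If it has at least two edges into $\cT_l$, their endpoints are distinct, because $\cT_k$ is a tree. Then $|\cT_k^l\cap\cT_l|\ge2$.

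If it has exactly one such edge, the rest of $\cT_k$ lies in a single branch. The rest thus contains at most $(1-\vartheta)y$ edges entering $[K]$. Hence $\cT_k^l$ meets $\cT_l$ and has at least $\vartheta y$ edges entering $[K]$.

Since $\cT_k^l$ is independent of $\cT_l$, \eqref{overlap} applies in both cases with $A=\cT_l$. The third sum is therefore also $O(\lambda'n^{-\vartheta/6+C\eps})$, which is $o(1)$ for small $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmax}]
We first treat the independent variables. Let $i\to\infty$, and let $u$ be the right-hand side of the inequality inside \eqref{gumbel}. By \eqref{Gtail}, for $k=n-j$ the ratio $\bar G(u(n/k)^\gk)/\bar G(u)$ is at most $2e^{-\gk uj/(2n)}$, and it is $(1+o(1))e^{-\gk uj/n}$ when $j=O(n/u)$. Hence
\begin{equation}\label{lambda}
\sum_{n-i<k\le n}\bar G\bigl(u(n/k)^\gk\bigr)\sim\bar G(u)\sum_{j=0}^{i-1}e^{-\gk uj/n}\sim\bar G(u)\,i_*\to e^{-z}.
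\end{equation}
For the second equivalence, both sums are asymptotic to $i$ if $i\le n/\log^2n$, and otherwise $u\sim\log n$. Thus \eqref{gumbel} holds for $M'_{n,i}:=\max_{n-i<k\le n}k^\nu\zeta_k$. By passing to subsequences, it remains to consider two cases.

Suppose that $i\le n^{1/4}$. By Lemmas~\ref{Lcross} and~\ref{Lshort}, both $(M_{n,i}/(c_*n^\nu))^\alpha$ and $(M'_{n,i}/(c_*n^\nu))^\alpha$ differ from $\max_k\xi_k$ by $o(1)$ in probability. By \eqref{Gtail}, the density of $\max_k\xi_k$ is at most $i(1-\bar G)^{i-1}\bar G\le1$. This gives \eqref{maxind}, and hence \eqref{gumbel} if $i\to\infty$.

Suppose that $i>n^{1/4}$. Then $\frac15\log n\le u\le2\log n$. Vertices $k\le n/2$ occur only if $i>n/2$, and then $u\sim\log n$. Those with $k\le n^\nu$ cannot exceed the threshold, since $X^{(k)}\le k$. By \eqref{Xtail}, each of the others does so with probability at most $2\bar G(2^\gk u)=o(1/n)$. These vertices may therefore be omitted, both from $M_{n,i}$ and from \eqref{lambda}. For the remaining $k$, Lemma~\ref{Lcross} shows that w.v.h.p.
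\[
\Bigl(\frac{X^{(k)}}{c_*n^\nu}\Bigr)^{\alpha}=\frac{Y^{(k)}}{d(n/K)^\gk}+O(n^{-c}).
\]
Apply Lemma~\ref{Llong} with $u\pm1/\log n$ in place of $u$, and with $\lambda=e^{-z}$. It shows that every limit point of the probability in \eqref{gumbel} is within $4m\vartheta e^{-z}$ of $e^{-e^{-z}}$. Letting $\vartheta\to0$ proves \eqref{gumbel}. Since $M_{n,i}$ and $M'_{n,i}$ have the same continuous limit law under the same normalisation, \eqref{maxind} follows.

Finally, \eqref{Xtail} and the Borel--Cantelli lemma show that the upper limit in the theorem is almost surely at most $c_*$. Let $c<c_*$. By \eqref{gumbel} with $i=\lfloor n/2\rfloor$, with probability tending to $1$ some $k\in(n/2,n]$ has $X^{(k)}>ck^\nu(\log k)^{1-\nu}$. Hence this inequality holds for infinitely many $k$, almost surely.
\end{proof}

\appendix
\section{The constants for uniform attachment with \texorpdfstring{$m=2$}{m=2}}\label{App}

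Here $d=\gk=1$, $\alpha=2$ and $c_0=\pi/2$. In \eqref{defb}--\eqref{defv}, substitute $k:=c_0u$, and write
\[
w:=\bar w(u)=\log(1+k^{-2}),\qquad p:=1-\phi(w)=\frac1{1+k^2},\qquad A:=\arctan k .
\]
Then $\Phi(w)=A/k$ and $1+2\Phi'(w)=A/(kp)$. The definitions \eqref{e1}--\eqref{e2} become
\begin{align*}
\frac{e_1}k&=\frac{wA}2-\frac18\Bigl((1-k^{-2})A+\frac1k\Bigr)\bigl(4+w(1-3k^2)\bigr),\\
e_2&=(1+2\Phi')^2p(1-p)-2\Phi'(1+2\Phi')(1-p)w+(\Phi')^2w .
\end{align*}
Differentiation verifies the following antiderivatives, both of which vanish at $k=0$:
\begin{align*}
\int\frac{e_1}k\dd k&=\frac14+\Bigl(\frac w8(k^3-k^{-1})-\frac14(k+k^{-1})\Bigr)A+\frac w8(1+k^2),\\
\int e_2\dd k&=\frac{2p-w}{4kp^2}A^2+\frac{w-p}{2p}A-\frac{kw}4 .
\end{align*}
As $k\to\infty$ they equal $\frac12-\frac{\pi k}{16}+o(1)$ and $\frac{\pi^2k}{16}-\frac\pi4+o(1)$. Since $1/(u\bar w(u))=\frac{\pi k}2+o(1)$ and $\dd u=\frac2\pi\dd k$, we obtain $\tilde b=\frac12$. Thus $b=v=-\frac12$, as stated in Remark~\ref{Runif}.

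\end{document}
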